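\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Amenable pairs and the optimal integral]{Amenable pairs and the optimal tensor-product integral in quasi-Banach spaces}
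\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansorena and Bello defined an integral for functions with values in a quasi-Banach space $\XX$ by means of a symmetric sequence quasi-norm $\lambda$ that galbs $\XX$, and proved that it exists when $\lambda$ comes from a concave Orlicz function. We characterize the pairs $(\lambda,\XX)$ for which it exists. They include all those with $\lambda$ $1$-concave, every $\XX$ has an optimal $\lambda$, and the fundamental theorem of calculus holds whenever the integral exists. Conversely, any galb that is not $1$-concave is the galb of a space in which termwise integration assigns a nonzero value to the null function. Such galbs exist: we construct galbs that are not $1$-concave, not minimal, or not $L$-convex. This answers the five questions posed by Ansorena and Bello.
\end{abstract}

\maketitle

\section{Introduction}
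\noindent
In a quasi-Banach space $\XX$ that is not locally convex, an average of small vectors can be large. Hence the elementary integral of $\XX$-valued simple functions is discontinuous even for uniform convergence, and Bochner's construction is not available (see \cite{AA}). What one can try is to integrate series term by term,
\begin{equation}\label{eq:termwise}
\int_\Omega\Big(\sum_{j=1}^\infty x_jf_j\Big)d\mu=\sum_{j=1}^\infty x_j\int_\Omega f_j\,d\mu,\qquad \|x_j\|\le1,\ f_j\in L_1(\mu),
\end{equation}
under a decay condition on $(\|f_j\|_1)_{j=1}^\infty$. Since $\XX$ may have no nonzero continuous functionals, the difficulty is to show that the result does not depend on the expansion.

Vogt \cite{Vogt} proved this when $\XX$ is $p$-convex and $(\|f_j\|_1)_j\in\ell_p$. His integral was studied further by Maurey \cite{Maurey72}. Albiac and Ansorena \cite{AA} obtained a differentiation theorem for it, and it reappears in the recent work of Albiac, Ansorena and Wald \cite{AAW} on Lipschitz curves. The scale of the spaces $\ell_p$ is too coarse to describe the convexity of every space, though. The exact invariant is Turpin's galb $\GG(\XX)$ \cite{Turpin}, the sequence space defined by
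\begin{equation}\label{eq:galb}
\lambda_\XX(a)=\sup\Big\{\Big\|\sum_{j=1}^n b_jx_j\Big\|\colon n\in\NN,\ \|x_j\|\le1,\ |b_j|\le|a_j|\Big\}.
\end{equation}
For instance, $\GG(L_{1,\infty})=\ell\log\ell$ (see \cite{SW,Sjogren}).

Ansorena and Bello \cite{AB} extended Vogt's construction accordingly. To a symmetric function quasi-norm $\lambda$ over $\NN$ that galbs $\XX$, i.e., that dominates $\lambda_\XX$, they attached a tensor product $\XX\otimes_\lambda L_1(\mu)$ and the maps $J(x\otimes f)=xf$ and $I(x\otimes f)=x\int f\,d\mu$. The pair $(\lambda,\XX)$ is amenable if, for every $\mu$, these maps are bounded and there is an operator $\II$ on the range $L_1^\lambda(\mu,\XX)$ of $J$ that completes the diagram
\[
\xymatrix{
\XX\otimes_\lambda L_1(\mu)\ar[d]_{J}\ar[drr]^{I}&&\\
L_1^\lambda(\mu,\XX)\ar[rr]_-{\II}&&\XX.
}
\]
Their main result \cite[Theorem 6.7]{AB} is that $(\lambda,\XX)$ is amenable when $\lambda$ comes from a concave Orlicz function. They asked whether galbs are always minimal, $1$-concave and $L$-convex (Questions 4.11, 4.15 and 4.17), whether $(\lambda_\XX,\XX)$ is always amenable (Question 6.6), and whether the integrals given by different amenable pairs agree (Question 6.8). We know of no later progress on these problems.

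In this paper we determine all amenable pairs. The relevant quantity is
\begin{equation}\label{eq:gamma}
\gamma_\XX(a)=\sup\Big\{\sum_{i=1}^m\Big\|\sum_{j=1}^n b_{ij}x_j\Big\|\colon m,n\in\NN,\ \|x_j\|\le1,\ \sum_{i=1}^m|b_{ij}|\le|a_j|\Big\}.
\end{equation}
Theorem~\ref{thm:main} says that \emph{$(\lambda,\XX)$ is amenable if and only if $\lambda$ dominates $\gamma_\XX$}, and that this holds as soon as $J$ is continuous for convergence in measure. In particular, \emph{every $1$-concave $\lambda$ that galbs $\XX$ gives an amenable pair}. Moreover, $\gamma_\XX$ yields an integral that extends all the others, so Question 6.8 has a positive answer.

The other four questions have negative answers (Theorem~\ref{thm:examples} and Corollary~\ref{cor:galb}). The failure of amenability is not merely a matter of $J$ being unbounded. In Theorem~\ref{thm:converse} we prove that \emph{every galb that is not $1$-concave is the galb of a space in which \eqref{eq:termwise} is inconsistent}: there is a series with coefficients in the galb that converges uniformly to zero, and whose termwise integral converges to a nonzero vector.

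Finally, the fundamental theorem of calculus was proved in \cite[Theorem 7.1]{AB} for amenable pairs with $\lambda$ $p$-concave for some $p<1$. This leaves out $\ell\log\ell$. Theorem~\ref{thm:ftc} removes the restriction.

Section~\ref{sec:term} fixes the terminology, and Section~\ref{sec:gauges} contains the properties of $\lambda_\XX$ and $\gamma_\XX$ that we need. The examples of galbs are built in Section~\ref{sec:examples}. Amenability is characterized in Section~\ref{sec:amenable}, and the converse result is proved in Section~\ref{sec:converse}. Section~\ref{sec:ftc} deals with differentiation.

\section{Terminology}\label{sec:term}
\noindent
Scalars are real or complex, and measures are $\sigma$-finite. The symbols $\lesssim$ and $\approx$ denote estimates up to constants. Quasi-Banach spaces are nonzero and, by the Aoki--Rolewicz theorem (see \cite{KPR}), we endow them with a $p$-norm for some $0<p\le1$. Renorming $\XX$, or passing to a dense subspace, changes $\lambda_\XX$ and $\gamma_\XX$ only up to equivalence. We write $B_\XX$ for the closed unit ball, and $L_1(\mu,\XX)$ for the quasi-Banach space of strongly measurable functions with $\int\|f\|\,d\mu<\infty$.

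A \emph{function quasi-norm} over a countable set $\Gamma$ is a monotone, positively homogeneous map $\lambda\colon[0,\infty]^\Gamma\to[0,\infty]$ that is finite and positive on the unit vectors $e_j$ and satisfies $\lambda(a+b)\lesssim\lambda(a)+\lambda(b)$. For scalar families we put $\lambda(a)=\lambda(|a|)$. By the Aoki--Rolewicz theorem, there is $r>0$ with $\lambda^r(\sum_i z_i)\lesssim\sum_i\lambda^r(z_i)$ for finite sums. We say that $\lambda$
\begin{itemize}[leftmargin=*]
\item \emph{dominates} $\rho$ if $\rho\lesssim\lambda$;
\item is \emph{symmetric} if it is invariant under permutations;
\item has the \emph{Fatou property} if $\lambda(z_n)\uparrow\lambda(z)$ whenever $0\le z_n\uparrow z$;
\item is \emph{minimal} if $c_{00}$ is dense in $\{a\colon\lambda(a)<\infty\}$;
\item is \emph{$1$-concave} if $\sum_i\lambda(z_i)\lesssim\lambda(\sum_i|z_i|)$ for finite families, and has a \emph{lower $1$-estimate} if this holds for disjointly supported ones;
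\item is \emph{$L$-convex} if there is $0<\varepsilon<1$ such that $\max_i\lambda(z_i)\ge\varepsilon\lambda(z)$ whenever $0\le z_1,\dots,z_n\le z$ and $\frac1n\sum_iz_i\ge(1-\varepsilon)z$.
\end{itemize}
We apply the same words to the associated spaces, and define $1$-concave quasi-Banach lattices likewise. The closure of $c_{00}$ in $\GG(\XX)=\{a\colon\lambda_\XX(a)<\infty\}$ is denoted by $\GG_b(\XX)$.

We write $\one_K=e_1+\dots+e_K$, and $a^*$ for the non-increasing rearrangement of $|a|$. The \emph{tails} of $a\in\ell_1$ are
\[
t_n(a)=\sum_{j>n}a_j^*=\min_{|D|\le n}\sum_{j\notin D}|a_j|,\qquad n\ge0.
\]
The second formula shows that $t_n$ is superadditive on non-negative sequences.

Given a symmetric function quasi-norm $\lambda$ over $\NN$, the space $\XX\otimes_\lambda L_1(\mu)$ is the Hausdorff completion of $\XX\otimes L_1(\mu)$ under
\[
\|\tau\|_\lambda=\inf\Big\{\lambda\big((\|x_j\|\,\|f_j\|_1)_{j=1}^n\big)\colon\tau=\sum_{j=1}^nx_j\otimes f_j\Big\}.
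\]
Every $\tau$ in the completion has a finite or infinite expansion $\tau=\sum_jx_j\otimes f_j$ with $\|x_j\|=1$, $a_j:=\|f_j\|_1>0$, and
\begin{equation}\label{eq:expansion}
\sup_n\lambda((a_j)_{j\le n})\lesssim\|\tau\|_\lambda,\qquad \lim_m\sup_n\lambda((a_j)_{m<j\le n})=0
\end{equation}
(cf.\ \cite[Proposition 5.3]{AB}). To see this, write $\tau$ as a sum of algebraic tensors $\tau_k$ with $\|\tau_k\|_\lambda\lesssim2^{-k}\|\tau\|_\lambda$, concatenate almost optimal representations of them, and use the Aoki--Rolewicz inequality. If $\lambda$ galbs $\XX$, then $I$ is clearly bounded from $\XX\otimes_\lambda L_1(\mu)$ into $\XX$.

\begin{definition}
The pair $(\lambda,\XX)$ is \emph{amenable} if $\lambda$ galbs $\XX$ and, for every $\mu$, the map $J$ is bounded from $\XX\otimes_\lambda L_1(\mu)$ into $L_1(\mu,\XX)$ and $\ker J\subseteq\ker I$. In that case, the functions in the range $L_1^\lambda(\mu,\XX)$ of $J$ are called \emph{$\lambda$-integrable}, and $\int^\lambda_\Omega J\tau\,d\mu=I\tau$. Integrals over subsets are defined by restricting $\mu$.
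\end{definition}

This is the notion described in the introduction of \cite{AB}. The formal Definition 6.2 there is given for $1$-concave $\lambda$, for which $J$ is automatically bounded, and then the two definitions agree.

\section{Two function quasi-norms associated with a quasi-Banach space}\label{sec:gauges}
\noindent
Let $\YY$ be a $p$-Banach space. It is immediate from \eqref{eq:galb} that $\lambda_\YY$ is symmetric and has the Fatou property, that $\lambda_\YY^p$ is subadditive, and that $\|a\|_1\le\lambda_\YY(a)\le\|a\|_p$. The first three parts of the next lemma are standard (cf.\ \cite{Turpin}).

\begin{lemma}\label{lem:galb}
Let $\lambda=\lambda_\YY$, and let $a$ and the finitely many $z_j$ be non-negative sequences in $c_{00}$.
\begin{enumerate}
\item\label{g:self} $\lambda(\sum_ja_jz_j)\le\lambda(a)\max_j\lambda(z_j)$.
\item\label{g:group} If the sets $D_m$ are pairwise disjoint, then $\lambda((\sum_{j\in D_m}a_j)_m)\le\lambda(a)$.
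\item\label{g:growth} If $\lambda$ is not $1$-concave, then $\sup_K\lambda(\one_K)/K=\infty$.
\item\label{g:rearr} $\lambda(\sum_jz_j^*)\le3^{1/p}\lambda(\sum_jz_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y_m\in B_\YY$, the vector $\sum_mz_j(m)y_m$ has quasi-norm at most $\lambda(z_j)$. Multiplying by $a_j$ and summing over $j$ gives \ref{g:self}. Taking the $z_j$ to be unit vectors or zero gives \ref{g:group}.

If $\lambda(\one_K)\le CK$ for all $K$, then \ref{g:group} yields $\lambda(a)\le C\|a\|_1$ for integer-valued $a$, and hence for all $a$. So $\lambda$ is equivalent to the $\ell_1$-norm, which proves \ref{g:growth}.

For \ref{g:rearr}, put $a=(\sum_jz_j)^*$ and $b=\sum_jz_j^*$. Then $t_n(b)=\sum_jt_n(z_j)\le t_n(a)$ for all $n\ge0$. Consider the intervals $E_j=(t_j(a),t_{j-1}(a)]$ and $F_m=(t_m(b),t_{m-1}(b)]$, of lengths $a_j$ and $b_m$. The interval $F_m$ is covered by the $E_j$ with $j\ge m$, and at most two of them meet $F_m$ without being contained in it. Therefore
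\[
b_m\le2a_m+\sum_{j\in D_m}a_j,\qquad D_m=\{j\colon\emptyset\ne E_j\subseteq F_m\}.
\]
The sets $D_m$ are disjoint, so \ref{g:group} gives $\lambda^p(b)\le(2^p+1)\lambda^p(a)$.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $\XX$ be a quasi-Banach space.
\begin{enumerate}
\item\label{c:concave} Every $1$-concave function quasi-norm that galbs $\XX$ dominates $\gamma_\XX$.
\item\label{c:basic} $\gamma_\XX$ is a symmetric minimal function quasi-norm with the Fatou property and a lower $1$-estimate, and $\lambda_\XX\le\gamma_\XX$.
\item\label{c:lattice} If $\XX$ is a $1$-concave quasi-Banach lattice, then $\gamma_\XX\approx\lambda_\XX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\ge0$, and let $(b_{ij})$ and $(x_j)$ be as in \eqref{eq:gamma}. If $\lambda$ is as in \ref{c:concave}, then
\[
\sum_i\Big\|\sum_jb_{ij}x_j\Big\|\lesssim\sum_i\lambda((b_{ij})_j)\lesssim\lambda(a).
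\]
Under the hypothesis of \ref{c:lattice}, the same sum is $\lesssim\|\sum_ja_j|x_j|\,\|\lesssim\lambda_\XX(a)$.

It remains to prove \ref{c:basic}. Taking $m=1$ in \eqref{eq:gamma} gives $\lambda_\XX\le\gamma_\XX$. By \ref{c:concave} applied to $\ell_p$, $\gamma_\XX$ is finite on $c_{00}$. A matrix admissible for $a+a'$ splits, column by column, into matrices admissible for $a$ and for $a'$, which gives the quasi-triangle inequality. Monotonicity, homogeneity, symmetry and the Fatou property are clear.

If $a$ and $a'$ are disjoint, we can choose the vectors $x_j$ independently on their supports and use separate rows for each of them. Thus $\gamma_\XX(a)+\gamma_\XX(a')\le\gamma_\XX(a+a')$. In particular, if $\gamma_\XX(a)<\infty$, then
\[
\gamma_\XX(a\chi_{(n,\infty)})\le\gamma_\XX(a)-\gamma_\XX(a\chi_{[1,n]})\longrightarrow0.\qedhere
\]
\end{proof}

The next lemma will reduce integration in $\XX$ to Bochner integration. It is a domination argument of the kind familiar from Maurey's factorization theory \cite{Maurey74}. The separation takes place in the space of coefficients, so no functionals on $\XX$ are needed. For $\ell_p$ in place of $\gamma_\XX$ it amounts to H\"older's inequality, with $w_j$ proportional to $a_j^{p-1}$.

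\begin{lemma}\label{lem:weights}
Let $(x_j)$ be a finite or infinite sequence of norm-one vectors in $\XX$, and let $a=(a_j)$ be positive numbers with $\gamma_\XX(a)<\infty$. There are numbers $w_j\ge1$ and an operator $T\colon\ell_1\to\XX$ such that
\[
\sum_jw_ja_j\le\gamma_\XX(a),\qquad\|T\|\le1,\qquad T(w_je_j)=x_j.
\]
\end{lemma}

\begin{proof}
For $b\in[0,\infty)^n$ set
\[
\phi_n(b)=\sup\Big\{\sum_{i=1}^m\Big\|\sum_{j=1}^nb_{ij}x_j\Big\|\colon m\in\NN,\ \sum_{i=1}^m|b_{ij}|\le b_j\Big\}\le\gamma_\XX(b).
\]
This function is finite and positively homogeneous. Since the vectors $x_j$ are fixed, stacking two matrices shows that it is superadditive. So it is concave, and it has a supergradient $w^n$ at the interior point $a^n=(a_j)_{j\le n}$:
\[
\phi_n(b)\le\phi_n(a^n)+\langle w^n,b-a^n\rangle,\qquad b\in[0,\infty)^n.
\]
The choices $b=0$ and $b=2a^n$ give $\langle w^n,a^n\rangle=\phi_n(a^n)\le\gamma_\XX(a)$. Consequently, for all scalars $b_j$,
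\[
\Big\|\sum_{j=1}^nb_jx_j\Big\|\le\phi_n(|b|)\le\sum_{j=1}^nw^n_j|b_j|.
\]
In particular $1\le w_j^n\le\gamma_\XX(a)/a_j$. In the infinite case, let $w$ be the coordinatewise limit of a subsequence of $(w^n)$; in the finite case, let $w$ be the last $w^n$. Then $\sum_jw_ja_j\le\gamma_\XX(a)$, and $\|\sum_jb_jx_j\|\le\sum_jw_j|b_j|$ for finite sums. Hence $e_j\mapsto x_j/w_j$ extends to the required operator, with unused unit vectors sent to zero.
\end{proof}

\section{The geometry of spaces of galbs}\label{sec:examples}
\noindent
Our examples are approximation spaces with logarithmic weights, of the type studied in \cite{CR,FG}. Put $N_0=0$ and $N_k=2^{2^k}$ for $k\ge1$. For $a\in\ell_1$ define a sequence $g(a)$ over $\ZZ$ by
\[
g(a)_k=2^kt_{N_k}(a)\quad(k\ge0),\qquad g(a)_k=0\quad(k<0).
\]
Note that $g(a)_0=\|a\|_1$. Let $S$ be the shift $(Sh)_k=h_{k-1}$.

Given finitely many $z_j\in c_{00}$, remove the $n$ largest coordinates of each of the $n$ vectors with the largest $\ell_1$-norms. This shows that
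\begin{equation}\label{eq:square}
t_{n^2}\Big(\sum_jz_j\Big)\le t_n\big((\|z_j\|_1)_j\big)+\sum_jt_n(z_j).
\end{equation}
Since $N_{k-1}^2\le N_k$, it follows that
\begin{equation}\label{eq:gsum}
g\Big(\sum_jz_j\Big)\le(\Id+2S)\Big(g\big((\|z_j\|_1)_j\big)+\sum_jg(z_j)\Big).
\end{equation}
Fix disjointly supported sequences $y_k\ge0$, $k\ge1$, such that $y_k$ is constant on a support of $2N_k$ points and $\|y_k\|_1=2^{-k}$. As $\sum_{1\le i<k}2N_i\le N_k$, every $\beta\ge0$ with finite support in $\NN$ satisfies
\begin{equation}\label{eq:test}
\frac\beta2\le g\Big(\sum_k\beta_ky_k\Big)\le\sum_{m\ge0}2^{-m}S^{-m}\beta.
\end{equation}
Only finitely many terms of the last sum are needed.

\begin{proposition}\label{prop:construction}
Let $\rho\ge\|\cdot\|_\infty$ be a translation invariant function quasi-norm over $\ZZ$ such that, for finite sums,
\begin{equation}\label{eq:loggalb}
\rho\Big(\sum_ja_jh_j\Big)\lesssim\|g(a)\|_\infty\max_j\rho(h_j).
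\end{equation}
Then there is a quasi-Banach space $\YY$ such that $\lambda_\YY(a)\approx\rho(g(a))$ and $\lambda_\YY(\sum_k\beta_ky_k)\approx\rho(\beta)$ for $a,\beta\in c_{00}(\NN)$.
\end{proposition}

\begin{proof}
Set $\|a\|=\rho(g(a))$ for $a\in c_{00}$. If $\|z_j\|\le1$, then $\|z_j\|_1\le1$. So \eqref{eq:gsum} and \eqref{eq:loggalb} give
\[
\Big\|\sum_ja_jz_j\Big\|\lesssim\rho(g(a))+\rho\Big(\sum_j|a_j|g(z_j)\Big)\lesssim\|a\|.
\]
Thus $\|\cdot\|$ is a quasi-norm, and the completion $\YY$ satisfies $\lambda_\YY(a)\lesssim\|a\|$. Testing on the unit vectors gives the reverse estimate. The last assertion follows from \eqref{eq:test}, translation invariance and the Aoki--Rolewicz inequality for $\rho$.
\end{proof}

\begin{theorem}\label{thm:examples}
There are quasi-Banach spaces $\YY_1$, $\YY_2$ and $\YY_3$ such that
\begin{enumerate}
\item $\GG(\YY_1)$ is minimal but has no lower $1$-estimate, so it is not $1$-concave;
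\item $\GG(\YY_2)$ is not minimal; and
\item $\GG(\YY_3)$ is not $L$-convex.
\end{enumerate}
\end{theorem}

\begin{proof}
Any norm satisfies \eqref{eq:loggalb}. Taking $\rho=\|\cdot\|_2$ we get $\YY_1$ with $\lambda_{\YY_1}(y_k)\approx1$ and $\lambda_{\YY_1}(y_1+\dots+y_n)\approx\sqrt n$. If $a\in\GG(\YY_1)$, then $a\in\ell_1$ and $g(a)\in\ell_2$. Hence, by dominated convergence,
\[
\lambda_{\YY_1}(a\chi_{(n,\infty)})\lesssim\|g(a\chi_{(n,\infty)})\|_2\longrightarrow0.
\]

Taking $\rho=\|\cdot\|_\infty$ we get $\YY_2$. The sequence $\sum_ky_k$ belongs to $\GG(\YY_2)$ by the Fatou property. It is not in $\GG_b(\YY_2)$, because $\inf_k\lambda_{\YY_2}(y_k)>0$.

For $\YY_3$ we adapt the covering phenomenon behind pathological submeasures \cite{HC}, which Kalton \cite{Kalton} used to produce lattices that are not $L$-convex. Choose pairwise disjoint sets $F_n\subseteq\{2^m\colon m\in\NN\}$, $n\ge2$, with $|F_n|=\binom{n^2}{n}$. Label the points of $F_n$ by the $n$-element subsets of $\{1,\dots,n^2\}$. For $1\le i\le n^2$, let $A_{n,i}$ consist of the points of $F_n$ whose label omits $i$. Then
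\begin{equation}\label{eq:average}
\frac1{n^2}\sum_{i=1}^{n^2}\chi_{A_{n,i}}=\Big(1-\frac1n\Big)\chi_{F_n}.
\end{equation}
Let $\mathcal D$ be the family of all integer translates of the sets $A_{n,i}$. Let $d_m(h)$ be the infimum of $\|h\chi_{\ZZ\setminus U}\|_\infty$ over all unions $U$ of at most $m$ members of $\mathcal D$, and put
\[
\rho(h)=\sup_{k\ge0}2^kd_{N_k}(h).
\]
This gauge is translation invariant, $\rho\ge\|\cdot\|_\infty$, and $\rho(e_j)=\rho(\chi_{A_{n,i}})=1$. If $\rho(h_j)\le1$, the argument for \eqref{eq:square} gives
\[
d_{m^2}\Big(\sum_ja_jh_j\Big)\le t_m(a)+\sum_j|a_j|d_m(h_j),
\]
whence $\rho(\sum_ja_jh_j)\le4\|g(a)\|_\infty$. So $\rho$ is a function quasi-norm, and Proposition~\ref{prop:construction} provides a space $\YY_3$.

We claim that $n-1$ members of $\mathcal D$ cannot cover $F_n$. Those of the form $A_{n,i}$ miss every point whose label contains the corresponding indices $i$, and there are at least $n^2-n+1$ such points. Every other member meets $F_n$ in at most one point, since a nonzero integer is a difference of two powers of $2$ in at most one way. As $n^2-n+1>n-1$, the claim follows.

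Therefore $\rho(\chi_{F_n})\ge2^k$ whenever $N_k<n$, and by \eqref{eq:average} $\rho$ is not $L$-convex. The map $\beta\mapsto\sum_k\beta_ky_k$ transfers this failure to $\GG(\YY_3)$.
\end{proof}

The next example will show that the criterion in Theorem~\ref{thm:main} reaches beyond the $1$-concave case.

\begin{proposition}\label{prop:lattice}
There is a $1$-concave quasi-Banach lattice $\XX$ whose galb is not $1$-concave.
\end{proposition}

\begin{proof}
For $i\in\NN$ put
\[
\nu_i(h)=\sum_{k\in\ZZ}\frac{h_k}{(1+|k-i|)^{1/2}},\qquad\sigma_i(z)=\nu_i\big(g(|z|^{1/2})\big).
\]
For $h\ge0$ we have $\nu_i((\Id+2S)h)\le4\nu_i(h)$. Splitting the sum at $1+|k-i|=\|h\|_1/\|h\|_\infty$ gives $\nu_i(h)^2\le25\|h\|_\infty\|h\|_1$.

For $x\in c_{00}(\NN\times\NN)$ with rows $x^i$, define
\[
\|x\|=\|x\|_{1/2}+\sum_i\sigma_i(x^i)^2.
\]
The $\ell_{1/2}$-quasi-norm is superadditive on non-negative sequences. Hence so is $z\mapsto t_n(z^{1/2})^2=\min_{|D|\le n}\|z\chi_{\NN\setminus D}\|_{1/2}$. The same then holds for $\sigma_i^2$, which is a weighted $\ell_{1/2}$-sum of these functions, and for $\|\cdot\|$.

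Let $\|x_j\|\le1$, $0\le a\in c_{00}$, $b=a^{1/2}$ and $x=\sum_ja_jx_j$. Put $s_{ij}=\|\,|x_j^i|^{1/2}\|_1$ and $h^i=g((b_js_{ij})_j)$. Since $\sum_is_{ij}\le1$, superadditivity of the tails gives $\sum_ih^i\le g(b)$. From $|x^i|^{1/2}\le\sum_jb_j|x_j^i|^{1/2}$ and \eqref{eq:gsum} we obtain
\[
\sigma_i(x^i)\le4\nu_i(h^i)+4\sum_jb_j\sigma_i(x_j^i).
\]
Taking $\ell_2$-norms in $i$,
\[
\Big(\sum_i\sigma_i(x^i)^2\Big)^{1/2}\le20\big(\|g(b)\|_\infty\|g(b)\|_1\big)^{1/2}+4\|b\|_1.
\]
Also $\|x\|_{1/2}\le\|b\|_1^2=g(b)_0^2$. So $\|\cdot\|$ is a quasi-norm, its completion $\XX$ is a $1$-concave lattice, and
\begin{equation}\label{eq:twosided}
\sup_i\sigma_i(a)^2\lesssim\lambda_\XX(a)\lesssim\|g(a^{1/2})\|_\infty\|g(a^{1/2})\|_1.
\end{equation}
The left estimate comes from the unit vectors of the $i$th row, whose quasi-norms are at most $2$.

Let $H_n=\sum_{k=1}^n1/k$, and let $a^i=\sum_{k=1}^n(1+|k-i|)^{-1}y_k^2$ for $1\le i\le n$. By \eqref{eq:test}, $\sigma_i(a^i)\ge H_n/2$. On the other hand, $\sum_ia^i\le2H_n(y_1+\dots+y_n)^2$ and $g(y_1+\dots+y_n)\le2\chi_{[0,n]}$. Thus \eqref{eq:twosided} gives
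\[
\sum_{i=1}^n\lambda_\XX(a^i)\gtrsim nH_n^2,\qquad\lambda_\XX\Big(\sum_{i=1}^na^i\Big)\lesssim nH_n.\qedhere
\]
\end{proof}

\section{Amenable pairs and the optimal integral}\label{sec:amenable}
\noindent
We now characterize amenability. No concavity, minimality or Fatou property is required of $\lambda$.

\begin{theorem}\label{thm:main}
Let $\XX$ be a quasi-Banach space and let $\lambda$ be a symmetric function quasi-norm over $\NN$. The following are equivalent.
\begin{enumerate}
\item\label{m:amen} $(\lambda,\XX)$ is amenable.
\item\label{m:meas} $J$ is continuous from $(\XX\otimes L_1[0,1],\|\cdot\|_\lambda)$ into the space of $\XX$-valued measurable functions with the topology of convergence in measure.
\item\label{m:dom} $\lambda$ dominates $\gamma_\XX$.
\end{enumerate}
If they hold, then $J$ is one-to-one on $\XX\otimes_\lambda L_1(\mu)$ for every $(\Omega,\Sigma,\mu)$. Moreover, for every $f\in L_1^\lambda(\mu,\XX)$ there are an operator $T\colon\ell_1\to\XX$ with $\|T\|\le1$ and a Bochner integrable function $F\colon\Omega\to\ell_1$ such that
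\begin{equation}\label{eq:factor}
f=T\circ F\qquad\text{and}\qquad\int_A^\lambda f\,d\mu=T\Big(\int_AF\,d\mu\Big),\quad A\in\Sigma.
\end{equation}
\end{theorem}

\begin{proof}
Clearly \ref{m:amen} implies \ref{m:meas}.

Assume \ref{m:meas}. There is $\delta>0$ such that $\|\tau\|_\lambda\ge\delta$ whenever $\|J\tau(t)\|=1$ a.e. Let $a\ge0$, and let $(b_{ij})$ and $(x_j)$ be as in \eqref{eq:gamma}. Put $v_i=\sum_jb_{ij}x_j$ and $M=\sum_i\|v_i\|$. To bound $M$ we may assume that no $v_i$ is zero. Partition $[0,1]$ into intervals $A_i$ of lengths $\|v_i\|/M$, and set
\[
f_j=\sum_i\frac{b_{ij}}{|A_i|}\chi_{A_i},\qquad\tau=\sum_jx_j\otimes f_j.
\]
Then $\|f_j\|_1\le a_j$, and $\|J\tau(t)\|=M$ for all $t$. So $\delta M\le\|\tau\|_\lambda\le\lambda(a)$, which proves \ref{m:dom}.

Assume \ref{m:dom}. Since $\lambda_\XX\le\gamma_\XX$, $\lambda$ galbs $\XX$. For $x_j\in B_\XX$ and $f_j\in L_1(\mu)$ we have
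\[
\int_\Omega\Big\|\sum_{j=1}^nx_jf_j\Big\|\,d\mu\le\gamma_\XX\big((\|f_j\|_1)_{j=1}^n\big).
\]
Indeed, if the $f_j$ are simple, take $b_{ij}=\int_{A_i}f_j\,d\mu$ in \eqref{eq:gamma}, where $(A_i)$ partitions the union of their supports into sets on which they are all constant. The general case follows from Fatou's lemma. Hence $J$ is bounded.

Let $\tau=\sum_jx_j\otimes f_j$ be an expansion as in \eqref{eq:expansion}. The Fatou property of $\gamma_\XX$ gives $\gamma_\XX(a)<\infty$. Take $(w_j)$ and $T$ from Lemma~\ref{lem:weights}. The series $F=\sum_jw_jf_je_j$ converges absolutely in $L_1(\mu,\ell_1)$. Passing to the limit in its partial sums, we get
\begin{equation}\label{eq:TF}
J\tau=T\circ F,\qquad\sum_jx_j\int_Af_j\,d\mu=T\Big(\int_AF\,d\mu\Big),\quad A\in\Sigma.
\end{equation}
Suppose that $J\tau=0$. Then $F$ takes almost all its values in $\ker T$. This is a closed subspace of the Banach space $\ell_1$, so it contains all the integrals $\int_AF\,d\mu$. Therefore
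\begin{equation}\label{eq:null}
\sum_jx_j\int_Af_j\,d\mu=0,\qquad A\in\Sigma.
\end{equation}
For $A=\Omega$ this says that $I\tau=0$, and \ref{m:amen} follows. For general $\tau$, the series $\sum_jx_j\otimes f_j|_A$ converges and represents $(J\tau)|_A$, so \eqref{eq:TF} gives \eqref{eq:factor}.

For injectivity we use conditional expectations, as in \cite[Theorem 6.5]{AB}. Let $J\tau=0$ and $\varepsilon>0$. Choose $\tau'=\sum_{i=1}^mv_i\otimes\chi_{A_i}$, with the $A_i$ disjoint and of finite positive measure, such that $\|\tau-\tau'\|_\lambda<\varepsilon$. The averaging operator $E$ over the sets $A_i$ is a contraction of $L_1(\mu)$, so $P=\Id\otimes E$ is bounded on $\XX\otimes_\lambda L_1(\mu)$ by a constant independent of the sets. We have $P\tau'=\tau'$, and $P\tau=0$ by \eqref{eq:null}. Thus $\tau=(\Id-P)(\tau-\tau')$ and $\|\tau\|_\lambda\lesssim\varepsilon$. Hence $\tau=0$.
\end{proof}

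Proposition~\ref{prop:gamma}\,\ref{c:concave} now gives the following. It contains \cite[Theorem 6.7]{AB}, since concave Orlicz functions yield $1$-concave quasi-norms \cite[Proposition 4.16]{AB}.

\begin{corollary}\label{cor:concave}
If a $1$-concave symmetric function quasi-norm $\lambda$ galbs a quasi-Banach space $\XX$, then $(\lambda,\XX)$ is amenable.
\end{corollary}

\begin{corollary}\label{cor:optimal}
For every quasi-Banach space $\XX$ the pair $(\gamma_\XX,\XX)$ is amenable. If $(\lambda,\XX)$ is amenable, then $L_1^\lambda(\mu,\XX)\subseteq L_1^{\gamma_\XX}(\mu,\XX)$, and the two integrals agree on the smaller space. If $(\lambda_1,\XX)$ and $(\lambda_2,\XX)$ are amenable, then so is $(\lambda_1\cap\lambda_2,\XX)$, where
\[
(\lambda_1\cap\lambda_2)(a)=\inf\{\lambda_1(b)+\lambda_2(c)\colon b,c\ge0,\ a=b+c\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. If $\gamma_\XX\lesssim\lambda$, the canonical map from $\XX\otimes_\lambda L_1(\mu)$ to $\XX\otimes_{\gamma_\XX}L_1(\mu)$ is bounded and commutes with $I$ and $J$. For the last assertion, note that $\gamma_\XX(b+c)\lesssim\lambda_1(b)+\lambda_2(c)$.
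\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:gamma} also settle the case $\lambda=\lambda_\XX$.

\begin{corollary}\label{cor:galb}
The pair $(\lambda_\XX,\XX)$ is amenable if and only if $\lambda_\XX\approx\gamma_\XX$. This holds if either $\GG(\XX)$ or $\XX$ is a $1$-concave lattice. It fails if $\GG(\XX)$ has no lower $1$-estimate, and so it fails for the space $\YY_1$ of Theorem~\ref{thm:examples}.
\end{corollary}

\section{Galbs that do not support an integral}\label{sec:converse}
\noindent
Even when $J$ is unbounded, one could hope that \eqref{eq:termwise} remains consistent for those series that happen to converge. This is so, for uniformly convergent series on $[0,1]$, if $\XX^*$ separates points. We prove that, among conditions on the galb alone, $1$-concavity is exactly what is needed.

If $\lambda$ is not $1$-concave, there are positive norm-one vectors with a small average. The main step is to modify them so that affine combinations with controlled coefficients stay away from zero. It is essential that the constant $\theta$ below does not depend on $\varepsilon$.

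\begin{lemma}\label{lem:key}
Let $\YY$ be a $p$-Banach space such that $\lambda=\lambda_\YY$ is not $1$-concave. For every $R\ge1$ there is $\theta=\theta(R)>0$ with the following property. For every $\varepsilon>0$ there are a finite set $W$, positive numbers $(\pi_w)_{w\in W}$ with sum $1$, and vectors $(u_w)_{w\in W}$ in $c_{00}$ such that
\begin{enumerate}
\item\label{k:upper} $\lambda(u_w)\le1$ for all $w$, and $\lambda(\sum_w\pi_w|u_w|)\le\varepsilon$;
\item\label{k:lower} $\lambda(\sum_wc_wu_w)\ge\theta$ for all scalars $c=(c_w)_{w\in W}$ with $\sum_wc_w=1$ and $\lambda(c)\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $s\ge2/p$ and put $A=2^{4(s+2)}$. By Lemma~\ref{lem:galb}\,\ref{g:growth} there is $K$ with $\lambda(\one_K)>2KR$. We will prove the result with
\[
\theta=\frac{(24A)^{-1/p}}{4KA}.
\]
Let $\varepsilon>0$. By the failure of $1$-concavity, the Fatou property and Lemma~\ref{lem:galb}\,\ref{g:rearr}, there are finitely many non-negative non-increasing $z_w\in c_{00}$, $w\in W$, and positive $\pi_w$ with sum $1$, such that
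\[
\lambda(z_w)=1,\qquad\lambda\Big(\sum_w\pi_wz_w\Big)\le\varepsilon.
\]

\emph{Step 1: discretization.} Choose disjoint sets $B_k\subseteq\NN$ with $|B_k|=A^{k+1}$, $k\ge0$, and put $\Lambda(\beta)=\lambda(\sum_k\beta_k\chi_{B_k})$. Every non-increasing $z\ge0$ satisfies
\begin{equation}\label{eq:discrete}
\lambda(z)\le\Lambda\big((z(A^k))_{k\ge0}\big)\le(2A)^{1/p}\lambda(z).
\end{equation}
The first inequality holds because $z\le z(A^k)$ on $[A^k,A^{k+1})$. The second holds because $z\ge z(A^k)$ on $(A^{k-1},A^k]$, which contains at least $|B_k|/(2A)$ integers.

Let $m_k(w)$ be the least integer $m\ge0$ with $A^{-m}\le z_w(A^k)$, or $\infty$ if there is none. It is non-decreasing in $k$. Set $\zeta_k(w)=A^{-m_k(w)}$ if $m_k(w)\le s(k+1)$, and $\zeta_k(w)=0$ otherwise. Since $z_w\le1$,
\begin{equation}\label{eq:round}
\zeta_k(w)\le z_w(A^k)\le A\zeta_k(w)+A^{-s(k+1)}.
\end{equation}
As $\lambda\le\|\cdot\|_p$, we have $\Lambda^p((A^{-s(k+1)})_k)\le\sum_{k\ge0}A^{(k+1)(1-ps)}\le1/2$. So \eqref{eq:discrete} and \eqref{eq:round} give
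\begin{equation}\label{eq:zeta}
\Lambda\big((\zeta_k(w))_k\big)\ge2^{-1/p}A^{-1},\qquad w\in W.
\end{equation}

Let $\Pt_k$ be the partition of $W$ according to the value of
\[
\big(\min\{m_i(w),\,s(k+1)+1\}\big)_{i=0}^k,
\]
and let $P_k(w)$ be the cell containing $w$. Then $\Pt_{k+1}$ refines $\Pt_k$, and $\zeta_k$ is constant on the cells of $\Pt_k$. Counting non-decreasing sequences,
\[
|\Pt_k|\le\binom{(s+1)(k+1)+1}{k+1}\le q_k:=2^{(s+2)(k+1)}.
\]

\emph{Step 2: signs.} We use the standard polynomial construction of four-wise independent variables \cite{Joffe}. Since $|B_k|=q_k^4$, we may identify $B_k$ with the polynomials of degree at most $3$ over the field with $q_k$ elements. Assign distinct elements $\alpha_P$ of that field to the cells $P\in\Pt_k$, and fix a nontrivial additive character $\psi$. Put $\xi_{k,P}(h)=\psi(h(\alpha_P))$ for $h\in B_k$, and $\xi_{k,P}=0$ off $B_k$.

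By Lagrange interpolation, the $\xi_{k,P}$ are four-wise independent symmetric signs for the uniform probability on $B_k$. Thus any $\xi=\sum_Pd_P\xi_{k,P}$ satisfies $\EE|\xi|^2=\|d\|_2^2$ and $\EE|\xi|^4\le3\|d\|_2^4$. By the Paley--Zygmund inequality, $|\xi|\ge\|d\|_2/2$ with probability at least $3/16$. In particular,
\begin{equation}\label{eq:PZ}
|\xi|\ge\tfrac12\max_P|d_P|\quad\text{on at least one sixth of }B_k.
\end{equation}
Define
\[
u_w=(2A)^{-1/p}\sum_{k\ge0}\zeta_k(w)\,\xi_{k,P_k(w)}\in c_{00}.
\]
Then \ref{k:upper} follows from \eqref{eq:round} and from \eqref{eq:discrete}, applied to $z_w$ and to $\sum_w\pi_wz_w$.

\emph{Step 3: the lower bound.} Let $c$ be as in \ref{k:lower}, and write $c(P)=\sum_{w\in P}c_w$. We claim that there is $w_0\in W$ with
\begin{equation}\label{eq:branch}
|c(P_k(w_0))|>\frac1{2K}\quad\text{for all }k\ge0.
\end{equation}
Otherwise, for each $w$ take the first $k$ such that $|c(P_k(w))|\le1/(2K)$. As the partitions are nested, the cells so obtained form a partition of $W$. Their numbers $|c(P)|$ are at most $1/(2K)$ and add up to at least $1$. So we can greedily form $K$ disjoint groups of these cells, in each of which the sum of the $|c(P)|$ lies in $[1/(2K),1/K)$. Lemma~\ref{lem:galb}\,\ref{g:group} then gives $\lambda(c)\ge\lambda(\one_K)/(2K)>R$, a contradiction.

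On $B_k$, the vector $u=(2A)^{1/p}\sum_wc_wu_w$ equals $\sum_{P\in\Pt_k}c(P)\zeta_k(P)\xi_{k,P}$. By \eqref{eq:PZ} and \eqref{eq:branch}, $|u|\ge\zeta_k(w_0)/(4K)$ on at least one sixth of $B_k$, for every $k$. By symmetry and subadditivity of $\lambda^p$,
\[
\Lambda\big((\zeta_k(w_0))_k\big)\le4K\,6^{1/p}\lambda(u).
\]
Together with \eqref{eq:zeta}, this proves \ref{k:lower}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\YY$ be a quasi-Banach space and $\lambda=\lambda_\YY$. The following are equivalent.
\begin{enumerate}
\item\label{v:conc} $\GG(\YY)$ is $1$-concave.
\item\label{v:amen} $(\lambda,\XX)$ is amenable for every quasi-Banach space $\XX$ galbed by $\lambda$.
\item\label{v:series} Whenever $\XX$ is a quasi-Banach space with $\lambda_\XX=\lambda$, the vectors $x_j$ belong to $B_\XX$, the step functions $f_j$ on $[0,1)$ satisfy $(\|f_j\|_1)_j\in\GG_b(\XX)$, and $\sum_{j=1}^\infty x_jf_j$ converges uniformly to zero, we have $\sum_{j=1}^\infty x_j\int_0^1f_j=0$.
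\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:concave}, \ref{v:conc} implies \ref{v:amen}. To get \ref{v:series} from \ref{v:amen}, note that $\tau=\sum_jx_j\otimes f_j$ converges and $J\tau=0$. Suppose now that $\YY$ is $p$-normed and $\lambda$ is not $1$-concave. We construct a counterexample to \ref{v:series}.

\emph{Step 1: the space.} We recursively choose finite sets $W_n$, and put $V_0=\{\emptyset\}$ and $V_n=V_{n-1}\times W_n$. Set $R_n=2^{n+1/p}$ for $n\ge0$. Given $V_{n-1}$, let
\[
\eta_n=(2|V_{n-1}|)^{-1/p},\qquad L_n=\frac1{\eta_n\,\theta(R_n/\eta_n)},
\]
and pick an integer $M_n\ge2^nL_n$. Apply Lemma~\ref{lem:key} with $R=R_n/\eta_n$ and a sufficiently small $\varepsilon$, and multiply the resulting vectors by $L_n$. We obtain a set $W_n$, probabilities $(\pi_{n,w})_{w\in W_n}$ and vectors $(u_{n,w})_{w\in W_n}$ such that
\begin{equation}\label{eq:small}
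\lambda(u_{n,w})\le L_n,\qquad M_n|V_{n-1}|\,\lambda^p\Big(\sum_w\pi_{n,w}|u_{n,w}|\Big)\le4^{-n},
\end{equation}
and
\begin{equation}\label{eq:rigid}
\lambda(c)\le R_n\ \text{ and }\ \lambda\Big(\sum_wc_wu_{n,w}\Big)\le1\quad\Longrightarrow\quad\Big|\sum_wc_w\Big|\le\eta_n.
\end{equation}
Indeed, if $|\sum_wc_w|>\eta_n$, then Lemma~\ref{lem:key}\,\ref{k:lower} applied to $c/\sum_wc_w$ gives $\lambda(\sum_wc_wu_{n,w})>1$.

Let $V=\bigcup_{n\ge0}V_n$, and let $\Gamma$ be the disjoint union of $V$ and $V\times\NN$. Let $\UU$ be the completion of $c_{00}(\Gamma)$ under $\lambda$. For $v\in V_{n-1}$ and $w\in W_n$, write $vw=(v,w)$, let $u_{vw}$ be the copy of $u_{n,w}$ on $\{v\}\times\NN$, and set
\[
r_{vw}=2^{-n}e_{vw}-2^{-(n-1)}e_v-u_{vw}.
\]
Let $Q\colon\UU\to\XX_0$ be the quotient map by the closed linear span of all the $r_{vw}$. Lemma~\ref{lem:galb}\,\ref{g:self} gives $\lambda_\UU\le\lambda$, and hence $\lambda_{\XX_0}\le\lambda$. Therefore $\XX=\XX_0\oplus_\infty\YY$ satisfies $\lambda_\XX=\lambda$.

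\emph{Step 2: $\|Qe_\emptyset\|\ge1/2$.} It suffices to show that $\lambda(y)\ge1/2$ whenever
\[
y=e_\emptyset+\sum_{n=1}^N\sum_{v\in V_n}c_vr_v\qquad\text{and}\qquad\lambda(y)\le1.
\]
Put $c_\emptyset=1$ and $d_v=\sum_wc_{vw}$, with $d_v=0$ for $v\in V_N$. Then
\[
y(v)=2^{-n}(c_v-d_v),\qquad v\in V_n,\ 0\le n\le N,
\]
and the restriction of $y$ to $\{v\}\times\NN$ is $-\sum_wc_{vw}u_{vw}$.

We prove by downward induction that $\lambda((c_v)_{v\in V_n})\le R_n$. For $n=N$ the left side is at most $2^N$. Suppose that the bound holds for some $n\ge1$. Then \eqref{eq:rigid} gives $|d_v|\le\eta_n$ for every $v\in V_{n-1}$, and so
\[
\lambda^p\big((c_v)_{v\in V_{n-1}}\big)\le2^{(n-1)p}+|V_{n-1}|\eta_n^p=2^{(n-1)p}+\tfrac12\le R_{n-1}^p.
\]
The last step of the induction gives $|d_\emptyset|\le\eta_1\le1/2$. Thus $\lambda(y)\ge|1-d_\emptyset|\ge1/2$.

\emph{Step 3: the series.} Starting from $\Delta_\emptyset=[0,1)$, split each $\Delta_v$, $v\in V_{n-1}$, into intervals $\Delta_{vw}$ of lengths $\pi_{n,w}|\Delta_v|$. Set
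\[
U_n=\sum_{v\in V_n}u_v\chi_{\Delta_v},\qquad G_n=Q(e_\emptyset+U_1+\dots+U_n).
\]
Since $Qr_v=0$, the sum telescopes: $G_n=2^{-n}Qe_v$ on $\Delta_v$ for $v\in V_n$. Hence $\|G_n(t)\|\le2^{-n}$ for all $t$.

Write $U_n=\sum_{\omega\in\Gamma_n}e_\omega h_\omega$, where $\Gamma_n\subseteq V_{n-1}\times\NN$ is finite and the $h_\omega$ are scalar step functions. The first term of our series $\sum_jx_jf_j$ is $x_1=Qe_\emptyset$, $f_1=1$. It is followed, for $n=1,2,\dots$, by an $n$th group consisting of $M_n$ consecutive repetitions of the list
\[
(Qe_\omega)\,\frac{h_\omega}{M_n},\qquad\omega\in\Gamma_n.
\]
All the vectors $x_j$ belong to $B_\XX$. A partial sum ending in the $n$th group has the form
\[
\Big(1-\frac i{M_n}\Big)G_{n-1}(t)+\frac i{M_n}G_n(t)+\frac1{M_n}Q\big(U_n(t)\chi_D\big)
\]
with $0\le i<M_n$ and $D\subseteq\Gamma_n$. The last term has quasi-norm at most $L_n/M_n\le2^{-n}$. So the series converges uniformly to zero.

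On the other hand,
\[
(\|h_\omega\|_1)_{\omega\in\Gamma_n}=\sum_{v\in V_{n-1}}|\Delta_v|\sum_{w\in W_n}\pi_{n,w}|u_{vw}|.
\]
By \eqref{eq:small}, the value of $\lambda^p$ at the numbers $\|f_j\|_1$ of the $n$th group is at most $4^{-n}$. Consequently $(\|f_j\|_1)_j\in\GG_b(\XX)$, the series of integrals converges, and
\[
\Big\|\sum_{j\ge2}x_j\int_0^1f_j\Big\|^p\le\sum_{n\ge1}4^{-n}=\frac13<2^{-p}\le\|x_1\|^p.
\]
Therefore $\sum_{j\ge1}x_j\int_0^1f_j\ne0$.
\end{proof}

\begin{corollary}
There are quasi-Banach spaces $\XX$ and $\YY$ with $\lambda_\XX=\lambda_\YY$ such that $(\lambda_\YY,\YY)$ is amenable and $(\lambda_\XX,\XX)$ is not.
\end{corollary}

\begin{proof}
Let $\YY$ be the lattice of Proposition~\ref{prop:lattice}, and apply Corollary~\ref{cor:galb} and Theorem~\ref{thm:converse}.
\end{proof}

So no characterization of amenable pairs can be stated in terms of the galb alone. We have identified the galbs for which all the corresponding spaces are amenable, but not those for which at least one is.

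\begin{question}
If a galb has a lower $1$-estimate, is it the galb of some $\XX$ such that $(\lambda_\XX,\XX)$ is amenable?
\end{question}

\section{The fundamental theorem of calculus}\label{sec:ftc}
\noindent
Following \cite{AB}, we call $f\colon\RR^d\to\XX$ \emph{locally $\lambda$-integrable} if its restriction to each bounded measurable set is $\lambda$-integrable for Lebesgue measure. Below, $Q$ ranges over open cubes.

\begin{theorem}\label{thm:ftc}
Let $(\lambda,\XX)$ be any amenable pair, and let $f\colon\RR^d\to\XX$ be locally $\lambda$-integrable. Then
\[
\lim_{Q\ni y,\ |Q|\to0}\frac1{|Q|}\int_Q^\lambda f(x)\,dx=f(y)\qquad\text{for a.e.\ }y\in\RR^d.
\]
\end{theorem}

\begin{proof}
Fix an open cube $Q_0$, and write $f|_{Q_0}=T\circ F$ as in \eqref{eq:factor}. For almost every $y\in Q_0$ and all cubes with $y\in Q\subseteq Q_0$,
\[
\Big\|\frac1{|Q|}\int_Q^\lambda f(x)\,dx-f(y)\Big\|\le\frac1{|Q|}\int_Q\|F(x)-F(y)\|_{\ell_1}\,dx.
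\]
By the Lebesgue differentiation theorem for Bochner integrable functions, the right side tends to zero for almost every $y$. Countably many cubes $Q_0$ cover $\RR^d$.
\end{proof}

The theorem applies to the optimal pair $(\gamma_\XX,\XX)$ of any quasi-Banach space. By Corollary~\ref{cor:concave}, it also applies to $(\ell\log\ell,L_{1,\infty})$. That pair is not covered by \cite[Theorem 7.1]{AB}: the quasi-norm of $\one_n$ in $\ell\log\ell$ grows like $n\log n$, whereas $p$-concavity would force it to grow at least like $n^{1/p}$.

\end{document}
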